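# Negative Branes as Difference Operators: an Exact Supergroup/Defect Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 5d $\mathcal N=1$ $\mathrm U(N|N)$ gauge theory with $(N|N)$ flavors in the $\Omega$-background. The negative nodes undergo the most general Higgsing, while the positive nodes stay at a generic point of the Coulomb branch. We prove that the sum over positive and negative instantons converges in an explicit domain. We then show that it equals a product of first-order elliptic difference operators acting on the partition function of ordinary $\mathrm U(N)$ SQCD. Higgsing the positive nodes too expresses every supergroup defect as a finite combination of intersecting 3d-1d defects, with explicit coefficients. A relation previously observed between two integrands for $N=1$ thus becomes an identity between partition functions, for all $N$ and with an interacting bulk.

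## 1 Supergroup Instantons and Intersecting Defects

Supergroup gauge theories are tied to ordinary ones in several ways. They share a perturbative expansion with theories of lower rank [1], and their Seiberg-Witten curves also arise from ordinary groups with extra matter [2]. Exact comparisons are harder. Localization [3] weights positive and negative instantons by opposite powers of the coupling $\Lambda$, so the partition function is not a formal power series and its existence is an analytic question. See [4] for a review and [5] for the algebraic side.

A concrete link comes from the intersecting defects obtained by Higgsing ordinary SQCD [6, 7], whose matrix model has a supergroup-like measure [8]. Nieri [9] studied two particular Higgsings of the $\mathrm U(1|1)$ theory. He found that one of them gives the integrand of the SQED intersecting defect, after analytic continuation in an equivariant parameter and removal of theta functions. The contours differ, however, so this does not relate the partition functions. The most general Higgsing and higher ranks were not treated. This note determines the exact relation.

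**The theory.** Let $0<|q|,|t|<1$, and set $p=q/t$, $P=(1-q)(1-t^{-1})$, $\alpha=-\log|q|$, $\gamma=-\log|t|$. Special functions and the symbols $\mathbb I[\cdot]$ and ${}^*$ are defined in the Appendix. The Coulomb parameters are $\nu_A^\pm$, and the even and odd masses are $a_A$ and $b_A/p$, with $A=1,\dots,N$. Put $\mathbf a=\sum a_A$, $\mathbf b=\sum b_A$ and

$$\mathbf M=\mathbf a-\mathbf b/p,\qquad \mathbf N=\sum_A(\nu^+_A-\nu_A^-),$$

$$\mathbf K=\sum_A\Big(\sum_{(i,j)\in\lambda_A^+}\nu^+_Aq^{j-1}t^{1-i}-\sum_{(i,j)\in\lambda_A^-}\nu^-_Aq^{-j}t^{i}\Big).$$

We identify a box with its monomial in $\mathbf K$. The super-instanton sum [3] is

$$Z(\nu^+,\nu^-)=\sum_{\lambda^\pm}\Lambda^{|\lambda^+|-|\lambda^-|}\,\mathbb I[\mathbf W],\qquad \mathbf W=(\mathbf M^*-\mathbf N^*)\mathbf K-p^{-1}\mathbf N\mathbf K^*+p^{-1}P\,\mathbf K\mathbf K^*. \tag{1}$$

For $N=1$ this is the sum in [9], with inverted Coulomb and mass fugacities.

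Higgsing a node means setting

$$\nu_A^-=b_Aq^{c_A}t^{-r_A}\qquad\text{or}\qquad \nu_A^+=a_Aq^{-c'_A}t^{r'_A}, \tag{2}$$

with non-negative integer exponents. The corresponding diagram must then avoid the box $(r_A+1,c_A+1)$, respectively $(r'_A+1,c'_A+1)$. At $\nu_A^-=b_A$ the negative node is frozen and contributes $p^{-1}(1-b_A/x)$ for each box $x$, like an ordinary flavor. Hence

$$Z_{\rm SQCD}(\nu)\equiv Z(\nu,b)$$

is the Nekrasov function of $\mathrm U(N)$ with $2N$ flavors and counting parameter $p^{-N}\Lambda$.

From now on the negative nodes are Higgsed, with $r=\sum r_A$ and $c=\sum c_A$, and we write $\nu=\nu^+$. We assume that the parameters are *generic*: $\alpha/\gamma$ is irrational, and for some $C,d>0$

$$|1-uq^mt^n|\ge C(1+|m|+|n|)^{-d},\qquad m,n\in\mathbb Z. \tag{3}$$

Here $u$ is any ratio of two different members of $\{\nu_A,b_A\}$, or $u=1$ with $(m,n)\neq(0,0)$. By the Borel-Cantelli lemma this excludes a set of measure zero.

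**The domain.** Set $Q_{ij}=i\gamma-j\alpha$ and

$$h_0=\log\Big|\Lambda\prod_A\frac{\nu^-_A}{\nu_A^+}\Big|,\qquad h_\infty=\log\Big|\frac{p^N}{\Lambda}\prod_A\frac{a_A\nu_A^-}{b_A\nu^+_A}\Big|.$$

The domain $\mathcal U$ is defined by the following conditions, for all $(i,j)\ne(0,0)$:

$$Q_{ij}(Q_{ij}-h_0)>0\quad(i\ge0,\ 0\le j\le c),\qquad Q_{ij}(Q_{ij}-h_\infty)>0\quad(0\le i\le r,\ j\ge0). \tag{4}$$

They confine $h_0$ and $h_\infty$ to open intervals containing $0$.

**Steps and operators.** Define the one-loop factors

$$u_q(z|\mathbf N)=\mathbb I\Big[\frac{pz(\mathbf N^*+\mathbf b^*)+q(\mathbf a-\mathbf N)/z}{1-q}\Big],\qquad u_t(w|\mathbf N)=\mathbb I\Big[\frac{(\mathbf N+\mathbf b)/(pw)+tw(\mathbf a^*-\mathbf N^*)}{1-t}\Big].$$

Higgsings are built from four elementary steps. Each step marks a point:

| | $q$-step | $t$-step |
|---|---|---|
| positive node | $\nu_A^+\to t\nu_A^+$, at $z=t\nu_A^+$ | $\nu_A^+\to\nu_A^+/q$, at $w=\nu_A^+/q$ |
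| negative node | $\nu_A^-\to\nu_A^-/t$, at $z=\nu_A^-$ | $\nu_A^-\to q\nu_A^-$, at $w=\nu_A^-$ |

A step adds $(1-t^{-1})z$ or $(1-q)w$ to $\mathbf N$. Its weight is $u_q(z|\mathbf N)$ or $u_t(w|\mathbf N)$, with $\mathbf N$ taken before the step. For a sequence of steps $\pi$, let $G_\pi$ be the product of the weights.

Let $\pi^-$ go from $(\nu,b)$ to $(\nu,\nu^-)$ with all $q$-steps first. Its marked points are

$$(\xi_1,\dots,\xi_r)=(b_At^{1-i})_{1\le i\le r_A},\qquad(\eta_1,\dots,\eta_c)=(b_At^{-r_A}q^{j-1})_{1\le j\le c_A}.$$

Finally, let $\omega_q=\Lambda^{-1}\prod a_A$, $\omega_t=\Lambda\prod(b_A/q)$ and $\boldsymbol\nu=\sum\nu_A$. With the theta quotients $L_A$ of (18), define

$$\begin{aligned}\mathcal D_q(z)F(\nu)&=\sum_A L_A(z;t\nu,\omega_q;q)\;u_q(t\nu_A|\boldsymbol\nu-\mathbf b)\;F(\nu)\big|_{\nu_A\to t\nu_A},\\ \mathcal D_t(w)F(\nu)&=\sum_A L_A(w;\nu/q,\omega_t;t)\;u_t(\nu_A/q|\boldsymbol\nu-\mathbf b)\;F(\nu)\big|_{\nu_A\to \nu_A/q}.\end{aligned}$$

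**Theorem.** *For generic $q,t,\nu,b$ and any Higgsing of the negative nodes, the sum (1) converges absolutely for $(\Lambda,a)\in\mathcal U$, away from the poles of its summands. As meromorphic functions on $\mathcal U$,*

$$\boxed{\;G_{\pi^-}\,Z(\nu,\nu^-)=\mathcal D_q(\xi_1)\cdots\mathcal D_q(\xi_r)\,\mathcal D_t(\eta_1)\cdots\mathcal D_t(\eta_c)\,Z_{\rm SQCD}(\nu).\;}\tag{5}$$

The proof extends to two bases the theory of bilateral Jackson integrals of Aomoto [10] and Ito-Noumi [11]. Their connection formula covers the special case in which all nodes are Higgsed by $q$-steps only, and our iterated interpolation is theirs. Our integrand carries the super-Macdonald weight [12, 13]. Its poles cancel in pairs because the two kinds of screening charges commute, a mechanism familiar from [14]. The idea that Higgsing produces difference operators appears in [15] for the superconformal index. The new points are the control of infinitely many, generically dense, intersection poles, the identification with (1), and the removal of the Higgsing on the positive nodes.

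## 2 Convergence of the Super-Instanton Sum

Below, $C$ and $\varepsilon$ denote positive constants that do not depend on the summation variables.

**Proposition 1.** *The sum (1) converges absolutely and uniformly on compact sets of $(\Lambda,a)\in\mathcal U$ on which no $a_A$ equals an allowed negative box.*

*Proof.* Give a box $x$ the position $s=-\log|x|$. In a positive diagram, group the boxes with $|x|\le|\nu^+_A|$ into rows and the others into columns. In a negative diagram, group those with $|x|\ge|\nu_A^-|$ into rows and the others into columns.

This writes $\mathbf K$ as a signed sum of $n$ geometric strings. Each occupies an interval $I$ with one end in a fixed bounded region. Positive rows and negative columns extend to the right, and the other strings extend to the left. Let

$$f=\sum_{\rm strings}\pm\, e\,\mathbf 1_I,$$

where $e=\gamma$ for rows, $e=\alpha$ for columns, and the sign is that of the node. Let $|\lambda|$ be the total number of boxes.

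Split $\log|1-y|=\log_+|y|+\varphi(y)$. We set $\varphi(1)=0$, which is harmless because the monomial $1$ cancels from $\mathbf W$ in any non-zero summand.

Since $P\mathbf K$ consists of $4n$ monomials, $\mathbf W$ is a signed sum of $O(n^2)$ geometric strings. Along each of them $\varphi$ decays geometrically away from $|y|=1$, and only $O(1)$ terms are near that circle. In these terms $\varphi\le\log2$. When they occur in a denominator we also have $\varphi\ge-C\log(2+|\lambda|)$, by (3) or by the hypothesis on $a$. So $\varphi$ contributes at most $Cn^2\log(2+|\lambda|)$.

Now consider $\log_+$. The factor $\Lambda^{\pm1}$ and the terms linear in $\mathbf K$ give a bounded contribution per box. Up to the sign of the node, it equals $h_0$ for small $|x|$ and $-h_\infty$ for large $|x|$.

In the quadratic term, an ordered pair of boxes contributes $-\kappa(\log|x/x'|)$ times the product of their signs, where $\kappa=\mathbf 1_{[-\alpha,0]}*\mathbf 1_{[0,\gamma]}$. We have $\sum_k\kappa(s+k\alpha)=\gamma$ and $\sum_k\kappa(s+k\gamma)=\alpha$. The sum of $\kappa$ over a pair of strings is therefore $ee'|I\cap I'|/(\alpha\gamma)+O(1)$. Altogether,

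$$\log|\text{summand}|\le-\frac1{\alpha\gamma}\Big(\int_0^\infty f(f-h_0)\,ds+\int_{-\infty}^0f(f+h_\infty)\,ds\Big)+Cn^2\log(2+|\lambda|).$$

By the hook condition there is a fixed $s_0$ with the following property. For $s>s_0$ we have $f=Q_{ij}$ with $j\le c$, and for $s<-s_0$ we have $f=-Q_{ij}$ with $i\le r$. In both cases $i+j$ is the number $n(s)$ of strings covering $s$. By (4), the integrands there are at least $\varepsilon\, n(s)^2$. The interval $[-s_0,s_0]$ contributes $O(n^2)$.

Clearly $\int n(s)\,ds\ge\varepsilon|\lambda|-Cn$. Moreover, some diagram supplies at least $n/4N$ strings of one kind, and since it is a partition, half of them have length at least $\varepsilon n-C$. Hence $\int n(s)^2ds\ge\varepsilon(|\lambda|+n^3)-Cn^2$, and

$$\log|\text{summand}|\le-\varepsilon(|\lambda|+n^3)+Cn^2\log(2+|\lambda|)\le-\tfrac12\varepsilon|\lambda|+C'.$$

The number of tuples of partitions grows subexponentially, so the sum converges. ∎

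All SQCD terms in (5) have the same $h_0,h_\infty$ as the left side. Proposition 1 with $r=c=0$ shows that they also converge on $\mathcal U$.

## 3 A Two-Base Matrix Model

Take variables $z_1,\dots,z_{\hat r}$ and $w_1,\dots,w_{\hat c}$, and let

$$\Omega=\prod_iu_q(z_i|\mathbf a-\mathbf b)\prod_ju_t(w_j|\mathbf a-\mathbf b)\prod_{i<i'}v_q\Big(\frac{z_i}{z_{i'}}\Big)\prod_{j<j'}v_t\Big(\frac{w_j}{w_{j'}}\Big)\prod_{i,j}g\Big(\frac{z_i}{w_j}\Big),$$

$$v_q(y)=\frac{(py,p/y;q)_\infty}{(qy,q/y;q)_\infty},\qquad v_t(y)=\frac{(y/p,1/(py);t)_\infty}{(ty,t/y;t)_\infty},\qquad g(y)=\frac1{(1-q/y)(1-y/t)}.$$

Up to theta functions, monomials and changes of variables, this is the integrand of [9] with $N$ flavors. Directly from the definitions,

$$\begin{aligned}\frac{u_q(z|\mathbf N+(1-t^{-1})z')}{u_q(z|\mathbf N)}&=v_q(z/z'),&\frac{u_q(z|\mathbf N+(1-q)w)}{u_q(z|\mathbf N)}&=g(z/w),\\ \frac{u_t(w|\mathbf N+(1-q)w')}{u_t(w|\mathbf N)}&=v_t(w/w'),&\frac{u_t(w|\mathbf N+(1-t^{-1})z)}{u_t(w|\mathbf N)}&=p\,g(z/w).\end{aligned}\tag{6}$$

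Introduce the commuting shifts

$$\tau_iF=\Lambda\prod_A\Big(-\frac{z_i}{a_A}\Big)F\big|_{z_i\to qz_i},\qquad\sigma_jF=\Lambda\prod_A\Big(-\frac{b_A}{pw_j}\Big)F\big|_{w_j\to w_j/t}.$$

Then $\tau_i\Omega=R(z_i)\Omega$ and $\sigma_j\Omega=R(w_j)\Omega$, where

$$R(x)=\Lambda\, m(x)\prod_i{}'\frac{(x-z_i/t)(qx-z_i)}{(x-z_i)(px-z_i)}\prod_j{}'\frac{(x-qw_j)(x/t-w_j)}{(x-w_j)(px-w_j)},\qquad m(x)=\prod_A\frac{x-b_A}{px-a_A}.\tag{7}$$

The primes omit the variable being shifted. Our matrix model is the lattice sum

$$\mathcal J(z,w)=\sum_{k\in\mathbb Z^{\hat r},\ l\in\mathbb Z^{\hat c}}\tau^k\sigma^l\,\Omega .$$

In this section $h_0=Q_{\hat r\hat c}+\log|\Lambda m(0)|$ and $h_\infty=Q_{\hat r\hat c}-\log|\Lambda m(\infty)|$. This agrees with Section 1 when all nodes are Higgsed, with $\hat r$ $q$-steps and $\hat c$ $t$-steps in total. Let $\mathcal V$ be the set of $(\Lambda,a,b)$ such that $|h_0|,|h_\infty|<|Q_{ij}|$ for all $(i,j)\ne(0,0)$ with $0\le i\le\hat r$, $0\le j\le\hat c$.

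**Proposition 2.** *On $\mathcal V$ the series $\mathcal J$ converges absolutely for almost all $(z,w)$. Its sum extends holomorphically to $(\mathbb C^\times)^{\hat r+\hat c}\times\mathcal V$. It is symmetric in $z$ and in $w$, and invariant under all $\tau_i$ and $\sigma_j$.*

*Proof.* Let

$$\delta=\prod_{i<i'}z_{i'}\Theta(z_i/z_{i'};q)\prod_{j<j'}w_{j'}\Theta(w_j/w_{j'};t),\qquad\Phi_{k,l}=\delta\,\tau^k\sigma^l\Omega .$$

The only poles of $\Phi_{k,l}$ come from $g$. Fix a compact set of variables and parameters. In steps (a)–(d) the parameters need not lie in $\mathcal V$.

*(a) A bound on the terms.* For $n\ge0$,

$$\tau^nu_q(z|\mathbf a-\mathbf b)=(\Lambda m(0))^n\prod_A(z/b_A;q)_n\,(qb_A/z,\,pq^nz/a_A;q)_\infty,$$

$$\Theta(y;q)\,v_q(q^ny)=t^{-n}(1-q^ny)(ty;q)_n\,(pq^ny,\,p/y;q)_\infty .$$

The same manipulations apply to negative shifts and to base $t$. Up to bounded factors, the contributions are as follows:

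- $z_i$ gives $|\Lambda m(0)|^{k_i}$ if $k_i\ge0$, and $|\Lambda m(\infty)|^{k_i}$ otherwise.
- $w_j$ gives $|\Lambda m(\infty)|^{l_j}$ if $l_j\ge0$, and $|\Lambda m(0)|^{l_j}$ otherwise.
- Pairs of the same type give $e^{\gamma|k_i-k_{i'}|}$ and $e^{\alpha|l_j-l_{j'}|}$.
- Mixed pairs give $e^{-|\alpha k_i+\gamma l_j|}$, once each denominator $1-y$ of $g$ is normalized to $(1-y)/\max(1,|y|)$.

Place particles of charge $\gamma$ at the points $\alpha k_i$, and of charge $-\alpha$ at the points $-\gamma l_j$. Let $Q(s)$ be the total charge to the right of $s$ if $s>0$, and to the left of $s$ if $s<0$. The sum over pairs of the product of charges times the distance equals $\int Q(Q_{\hat r\hat c}-Q)\,ds$. Writing $d_{k,l}$ for the product of the normalized denominators, we get

$$|d_{k,l}\Phi_{k,l}|\le Ce^{-\mathcal E(k,l)},\qquad\alpha\gamma\,\mathcal E=\int_0^\infty Q(Q-h_0)\,ds+\int_{-\infty}^0Q(Q-h_\infty)\,ds.\tag{8}$$

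*(b) Poles cancel in pairs.* At $z_i=w_j$, the singular factors of $R(z_i)$ and $R(w_j)$ in (7) have opposite residues, and their other factors agree. So $\tau_i\Omega+\sigma_j\Omega$ is regular along this divisor. After shifting, the poles of $\Phi_{k+e_i,l}$ and $\Phi_{k,l+e_j}$ along $q^{k_i}z_i=t^{-l_j}w_j$ cancel. Every pole of every term belongs to exactly one such pair.

Link the two terms when their divisor meets the compact set, and call the connected components *clusters*. A link moves two oppositely charged particles, at distance at most some fixed $d_0$, by $\alpha$ and $\gamma$ in the same direction. It therefore conserves the dipole moment.

*(c) Clusters are uniformly bounded.* We show by induction on the number of particles that no sequence of links displaces a particle by more than a constant. A single particle cannot move. Let $B$ be a bound for smaller systems.

Suppose some configuration in the cluster has a gap larger than $d_0+2B$. Then the particles on its two sides never interact, and the induction hypothesis applies to each side.

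Otherwise all configurations in the cluster have bounded diameter. The total charge is non-zero because $\alpha/\gamma$ is irrational, so the conserved dipole moment fixes their location up to a bounded error. This proves the claim.

*(d) Cluster sums are small.* By (b) and (c), the sum over a cluster is a finite sum, holomorphic in the interior of the compact set. It involves a bounded number of denominators. Replace $w$ by $\rho w$. There is a small circle around $\rho=1$ on which all these normalized denominators exceed a fixed positive constant. The maximum principle and (8) then bound the cluster sum by $Ce^{-\mathcal E(k,l)}$ on a slightly smaller set, for any member $(k,l)$ of the cluster.

*(e) Conclusion.* On $\mathcal V$ we have $\mathcal E\ge\varepsilon(|k|+|l|)$, so the series of cluster sums converges locally uniformly. For almost all $(z,w)$, the $|d_{k,l}|^{-1}$ grow at most polynomially, by Borel-Cantelli. There the original series converges absolutely, which gives the symmetry and shift invariance of $\mathcal J$.

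Thus $\delta\mathcal J$ is holomorphic, antisymmetric and quasi-periodic. It vanishes on $z_i/z_{i'}\in q^{\mathbb Z}$ and $w_j/w_{j'}\in t^{\mathbb Z}$, so it is divisible by $\delta$. ∎

### 3.1 Supergroup Higgsings as Base Points

Let $\pi$ be a sequence of steps starting at $(\nu^+,\nu^-)=(a,b)$, in which the $q$-steps precede the $t$-steps at each negative node. Let $(z_\pi,w_\pi)$ be its marked points. Let $n(\pi)$ count the pairs consisting of a $q$-step and a later $t$-step.

**Proposition 3.** *For generic masses and $(\Lambda,a,b)\in\mathcal U\cap\mathcal V$,*

$$\mathcal J(z_\pi,w_\pi)=p^{-n(\pi)}\,G_\pi\,Z(\nu^+,\nu^-),\tag{9}$$

*where $(\nu^+,\nu^-)$ is the endpoint of $\pi$. For a fixed Higgsing of all nodes, $Z$ is the restriction to generic masses of a meromorphic function of $(\Lambda,a,b)\in\mathcal U$.*

*Proof.* Suppose first that all $q$-steps precede all $t$-steps. We evaluate the terms of $\mathcal J$ at $(z_\pi,\rho w_\pi)$ and let $\rho\to1$.

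*(a) Surviving terms.* At a node with $m$ $q$-steps and $n$ $t$-steps, the marked points are

$$z_i=a_At^i,\quad w_j=a_At^mq^{-j}\quad(\text{positive}),\qquad z_i=b_At^{1-i},\quad w_j=b_At^{-m}q^{j-1}\quad(\text{negative}).$$

In this paragraph, reverse the signs of $k_i,l_j$ at a negative node. The zeros of $u_q,v_q,v_t$ force

$$0\le k_1\le\dots\le k_m,\qquad l_1\le\dots\le l_n.\tag{10}$$

Given (10), only two kinds of factor vanish or diverge at $\rho=1$. The factor $u_t(w_1)$ has a simple zero when $l_1<m$. The factor $g(z_i/w_1)$ has a simple pole when $l_1=m-i$ and $k_i=0$. So every term has a finite limit. For $n\ge1$ the limit is non-zero exactly when, at each node,

$$l_1\ge m,\qquad\text{or}\qquad0\le l_1<m\ \text{ and }\ k_{m-l_1}=0.$$

These data correspond bijectively to the diagrams avoiding $(m+1,n+1)$, through

$$l_j=\lambda^\vee_{n+1-j},\qquad k_i=\max(\lambda_{m+1-i}-n,0).$$

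The second alternative gives the "small" diagrams of [7].

*(b) Their weights.* By (6), the term $k=l=0$ tends to $p^{-n(\pi)}G_\pi$. For any surviving term, the shifted variables satisfy, at $\rho=1$,

$$\mathbf S\equiv\mathbf a-\mathbf b+(1-t^{-1})\sum z_i+(1-q)\sum w_j=\mathbf N-P\mathbf K.$$

Raising one index $k_i$ or $l_j$ adds the shifted variable $x$ to $\mathbf K$. This changes $\mathbf W$ by

$$\mathbf C=x(\mathbf M^*-\mathbf S^*)-\frac{\mathbf S-Px}{px}.$$

For generic $z,w$, formula (7) says precisely that $R(x)=\Lambda\,\mathbb I[\mathbf C]$. We must check that this identity survives the limit.

For a move between surviving terms, (10) ensures that no monomial of the generic $\mathbf C$ specializes to $1$ identically in $\rho$. A monomial could still specialize to $\rho$ or $\rho^{-1}$, and it would then involve a single node. We compare powers of $q$, relative to the mass of that node.

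- At a positive node, the $z_i$ have degree $\ge0$ and the $w_j$ have degree $\le-1$. Only $\rho^{-1}$ can occur.
- At a negative node, the $z_i$ have degree $\le0$, the one being raised has degree $\le-1$, and the $w_j$ have degree $\ge0$. Only $\rho$ can occur.

The ratio of the two terms has a finite non-zero limit, so this one monomial has net coefficient zero. The limit is therefore $\Lambda\,\mathbb I[\mathbf C|_{\rho=1}]$.

All allowed diagrams are connected by single-box moves. The limits of the terms are thus $p^{-n(\pi)}G_\pi$ times the summands of (1). We take the limit in each cluster and use Proposition 1 to ungroup the sum. This proves (9).

*(c) Continuation.* Only clusters containing a surviving term contribute at $(z_\pi,w_\pi)$. In such a term, the particles at $s>0$ are positive-node $z$'s and at most $c$ negative-node $w$'s. Those at $s<0$ are positive-node $w$'s and at most $r$ negative-node $z$'s. By (4), $\mathcal E\ge\varepsilon(|k|+|l|)$ for these terms throughout $\mathcal U$.

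The series of cluster sums therefore converges locally uniformly on $\mathcal U$. At generic masses it equals $\delta\,p^{-n(\pi)}G_\pi Z$. This gives the meromorphic extension.

*(d) Other orders.* Exchanging adjacent steps at different nodes only permutes the marked points. By (6), it leaves $p^{-n(\pi)}G_\pi$ unchanged.

It remains to exchange a $q$-step and a $t$-step at one positive node. Let $\nu$ be its current Coulomb parameter, and write $\mathbf N=\mathbf N_0+\nu$ and $x=t\nu/q$. The order $(q,t)$ marks $(z,w)=(qx,x)$, and the order $(t,q)$ marks $(x,x/t)$. Invariance of $\mathcal J$ under the shifts gives

$$\frac{\mathcal J(qx,x)}{\mathcal J(x,x/t)}=\prod_A\frac{a_Ab_A}{px^2}.\tag{11}$$

In both orders, the node itself contributes $(q;q)_\infty(t;t)_\infty/\big((p;q)_\infty(1/p;t)_\infty\big)$. So the ratio of the two values of $p^{-n(\pi)}G_\pi$ is

$$\frac1p\,\frac{u_q(qx|\mathbf N_0)\,u_t(x|\mathbf N_0)}{u_q(x|\mathbf N_0)\,u_t(x/t|\mathbf N_0)}=\frac1p\,\mathbb I[\mathbf E-\mathbf E^*],\qquad\mathbf E=\frac{\mathbf N_0+\mathbf b}{px}+\frac{\mathbf a-\mathbf N_0}{x}.$$

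Since $\mathbb I[y-y^{-1}]=-y$ and $\mathbf N_0$ has rank $-1$, this equals (11). Hence (9) holds in every allowed order. ∎

### 3.2 Proof of the Duality

Convergence is Proposition 1, so it remains to prove (5).

**Higgsed positive nodes.** Suppose that $\nu$ is Higgsed as in (2), and let $\pi_0$ lead from $(a,b)$ to $(\nu,b)$. Work in $\mathcal U\cap\mathcal V$ and consider

$$\mathcal J(z_{\pi_0},\xi;\,w_{\pi_0},\eta).$$

By Proposition 2, $\mathcal J$ is a holomorphic theta function of order $N$ in each variable. Its multiplier is $\omega_q$ in each $z_i$ and $\omega_t$ in each $w_j$.

Apply the interpolation formula (19) in the argument occupied by $\xi_1$, with nodes $t\nu_A$. In the $A$-th term, replace $\nu_A$ by $t\nu_A$ and interpolate in the next argument. After the $\xi$'s, continue with the $\eta$'s, using the current values of $\nu_A/q$ as nodes.

The result is a sum over sequences $\pi$ of $r$ positive $q$-steps followed by $c$ positive $t$-steps. Each term is a product of functions $L_A$ times $\mathcal J(z_{\pi_0\pi},w_{\pi_0\pi})$.

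Now apply (9) to $\pi_0\pi^-$ and to each $\pi_0\pi$. The factor $G_{\pi_0}$ and the power of $p$ are common to all terms and cancel. What remains is (5), with the operators written out. By the last statement of Proposition 3, the identity extends to the connected domain $\mathcal U$.

**General positive nodes.** Fix generic $\nu,b$, and fix $\Lambda$. By Proposition 1, both sides of (5) are meromorphic in $a$ on a connected domain, which restricts only $|\prod a_A|$. We have shown that they agree whenever

$$a_A\in\{\nu_Aq^{c'}t^{-r'}:\ r',c'\ge0\}\quad\text{for all }A.$$

Since $\alpha/\gamma$ is irrational, the moduli of the elements of each of these sets are dense in $\mathbb R_{>0}$. The domain therefore contains a product of $N$ convergent sequences of distinct such points, together with its limit. Clear denominators and apply the identity theorem in one variable at a time. This proves (5) for all $a$. ∎

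### 3.3 Special Cases

**The Most General Defect.** Higgs the positive nodes as well, with $r'=\sum r'_A$ and $c'=\sum c_A'$. Each $Z_{\rm SQCD}$ in (5) is then the vortex partition function of an intersecting defect of ranks $(r+r',c+c')$. So the defect called $\mathrm U(r'|c)\times\mathrm U(r|c')$ in [9] is, for any $N$, a combination of at most

$$\binom{r+N-1}{r}\binom{c+N-1}{c}$$

ordinary intersecting defects.

**The $\mathrm U(1|1)$ Theory.** For $N=1$ the sum in (5) has one term. Writing out the step weights gives

$$\begin{aligned}\frac{Z(\nu,bq^ct^{-r})}{Z_{\rm SQED}(t^rq^{-c}\nu)}={}&\prod_{i=1}^r\frac{\Theta(t^{1-i}\Lambda b/a;q)}{\Theta(t^i\Lambda\nu/a;q)}\,\frac{(qt^{-i}a/\nu,\ qt^{i-1}\nu/b;q)_\infty}{(qt^{-i},\ qt^{i-1}a/b;q)_\infty}\\ &\times\prod_{j=1}^c\frac{\Theta(q^jt^{-r}/\Lambda;t)}{\Theta(q^{1-j}t^r\nu/(\Lambda b);t)}\,\frac{(q^{-j}t^{r+1}\nu/a,\ q^{j-1}t^{1-r}b/\nu;t)_\infty}{(q^{-j}t^{r+1},\ q^{j-1}t^{1-r}b/a;t)_\infty}.\end{aligned}\tag{12}$$

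The SQED function is known from the Cauchy identity for principally specialized Macdonald polynomials [16, Ch. VI]:

$$Z_{\rm SQED}(\nu)=\frac{(t\Lambda,\ t\Lambda b/a;q,t)_\infty}{(t\Lambda b/\nu,\ t\Lambda\nu/a;q,t)_\infty}.\tag{13}$$

As a check, take $\nu=a$, $r=1$ and $c=0$. Then (1) is the series $\sum_k(p/\Lambda)^k(ta/b;q)_k/(q;q)_k$. Formula (12) evaluates it as $(qa/(\Lambda b);q)_\infty/(p/\Lambda;q)_\infty$, which is the $q$-binomial theorem.

**The $\mathrm U(r'|c)$ Defect.** The first Higgsing of [9] is $\nu=at^{r'}$, $r=0$. In this case (12) becomes

$$Z=Z_{\rm SQED}(at^{r'}q^{-c})\prod_{j=1}^c\left[\frac{\Theta(q^j/\Lambda;t)}{\Theta(q^{1-j}t^{r'}a/(\Lambda b);t)}\prod_{i=1}^{r'}\frac{1-q^{j-1}t^{1-i}b/a}{1-q^{-j}t^i}\right].\tag{14}$$

This is the exact form of the relation observed there. The supergroup defect and the intersecting defect differ by an explicit theta quotient and a finite product.

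**The Single Component Defect.** The second Higgsing of [9] is $\nu=at^{r'}$, $c=0$. Now (12) is equivalent to Aomoto's formula [10]:

$$Z=Z_{\rm SQED}(at^{r+r'})\prod_{i=1}^r\frac{\Theta(t^{1-i}\Lambda b/a;q)}{\Theta(t^{r'+i}\Lambda;q)}\,\frac{(qt^{-r'-i},\ qt^{r'+i-1}a/b;q)_\infty}{(qt^{-i},\ qt^{i-1}a/b;q)_\infty}.\tag{15}$$

The two groups of eigenvalues, which suggested a lens space in [9], thus come from a choice of contour in the ordinary defect of rank $r+r'$.

**Other Supergroups.** A frozen positive node, $\nu_A=a_A$, contributes $(1-a_A/(px))^{-1}$ per box and so acts as an odd flavor. Freezing nodes of both signs extends the theorem to $\mathrm U(N_+|N_-)$ with $(N_+|N_-)$ anti-fundamentals and $(N-N_-|N-N_+)$ fundamentals, for any $N\ge N_\pm$.

## 4 Summary and Discussion

We have shown that each unit of Higgsing of a negative node acts on ordinary SQCD as a first-order difference operator in the Coulomb moduli. The operator has elliptic coefficients of nome $q$ or $t$, according to the plane that supports the defect. The poles from the intersection cancel in the lattice sum, which is why the two planes can be interpolated separately.

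The result has three limitations. The negative nodes must be Higgsed: if all nodes are generic, the intervals in (4) shrink to points and our estimates give no domain of convergence. The irrationality of $\alpha/\gamma$ excludes the unrefined point, where neutral groups of particles can drift and clusters need not be finite. Finally, the matter decoupling limit to refined Chern-Simons theory is not covered by our estimates. It would be natural to ask whether (5) becomes an integral transform once the negative nodes are released.

## Appendix

For a Laurent polynomial $\mathbf C=\sum n_yy$ with integer coefficients, we set

$$\mathbf C^*=\sum n_yy^{-1},\qquad\mathbb I[\mathbf C]=\prod(1-y)^{n_y},\qquad\operatorname{rank}\mathbf C=\sum n_y.\tag{16}$$

Denominators $1-q$ and $1-t$ inside $\mathbb I$ are expanded in positive powers. The Pochhammer symbols and the theta function are

$$(y;q)_\infty=\mathbb I\Big[\frac y{1-q}\Big],\qquad(y;q,t)_\infty=\mathbb I\Big[\frac y{(1-q)(1-t)}\Big],\qquad\Theta(y;q)=(y,q/y;q)_\infty,\tag{17}$$

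with $(y;q)_n=(y;q)_\infty/(q^ny;q)_\infty$. Several arguments denote a product, and $\lambda^\vee$ is the transposed diagram.

For nodes $y=(y_1,\dots,y_N)$, put $\zeta=\omega^{-1}\prod y_B$ and

$$L_A(z;y,\omega;q)=\frac{\Theta(\zeta z/y_A;q)}{\Theta(\zeta;q)}\prod_{B\ne A}\frac{\Theta(z/y_B;q)}{\Theta(y_A/y_B;q)}.\tag{18}$$

Let $F$ be holomorphic on $\mathbb C^\times$ with $F(qz)=\omega(-z)^{-N}F(z)$. We call it a theta function of order $N$ with multiplier $\omega$. If the denominators in (18) are non-zero, then

$$F(z)=\sum_AL_A(z;y,\omega;q)\,F(y_A).\tag{19}$$

Indeed, the difference of the two sides is again such a function and vanishes at all $y_A$. A non-zero one has exactly $N$ zeros modulo $q^{\mathbb Z}$, with product $\omega$, and this is incompatible with $\zeta\notin q^{\mathbb Z}$.
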